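\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\gg{\mathfrak g}
\def\hh{\mathfrak h}
\def\kk{\mathfrak k}
\def\mm{\mathfrak m}
\def\nn{\mathfrak n}
\def\pp{\mathfrak p}
\def\uu{\mathfrak u}
\def\gl{\mathfrak{gl}}
\def\sl{\mathfrak{sl}}
\def\psl{\mathfrak{psl}}
\def\osp{\mathfrak{osp}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\UE{\mathfrak U}
\def\even{{\mathfrak g_{\bar0}}}
\def\odd{{\mathfrak g_{\bar1}}}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\fsdim}{\operatorname{sdim}_{\mathrm f}}

\newtheorem{bigthm}{Theorem}
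\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title[The Kac--Wakimoto theorem for the formal superdimension]{A Short Proof of the Kac--Wakimoto Theorem for the Formal Superdimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt recently proved that a relative holomorphic discrete series supermodule has nonzero formal superdimension exactly when its highest weight is maximally atypical. We give a short proof that treats all types, and integral and nonintegral weights, at once. It uses neither the finite-dimensional Kac--Wakimoto theorem nor the theory of Duflo--Serganova functors. The main step follows the shifted highest weight along a line segment through the chambers of the root system. The proof also gives a product formula for the absolute value of the formal superdimension. We include the realization by derived Zuckerman functors and the cases $\sl(n|n)$ and $\psl(n|n)$.
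\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent
Kac and Wakimoto~\cite{KW} conjectured that a finite-dimensional simple supermodule over a basic classical Lie superalgebra has nonzero superdimension precisely when its atypicality equals the defect. Serganova~\cite{Ser} proved this using the Duflo--Serganova functor~\cite{DS}.

Schmidt~\cite[Theorem~D]{Sch} has found an infinite-dimensional counterpart. It concerns unitarizable supermodules whose even constituents lie in the relative holomorphic discrete series, and it counts each constituent by its formal dimension. For $\sl(m|n)$, this invariant and its relation to the Witten index are also discussed in~\cite{SW}.

The proof in~\cite{Sch} first develops generalized Duflo--Serganova cohomology, including its effect on infinitesimal characters and real forms. Integral weights are then reduced to Serganova's theorem by derived Zuckerman functors. Nonintegral weights require a condition, called Condition~K, which is checked separately for $\sl$, $\osp$, $F(4)$, $G(3)$ and $D(2,1;a)$. The first two checks use Serganova's theorem again. Here we replace these steps by one argument about changing the positive system.

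\subsection{Results}
\subsubsection*{Setting}
Let $\gg$ be a basic classical Lie superalgebra with $\odd\neq0$, or $\sl(n|n)$ with $n\geq2$. For $\sl(n|n)$ and $\psl(n|n)$, roots, atypicality and defect refer to $\gl(n|n)$; see Section~\ref{sec:nn}. Fix a conjugate-linear anti-involution $\omega$ such that $\gg_{\bar0,\RR}=\{X\in\even:\omega(X)=-X\}$ appears in Table~\ref{table}. These are all the real forms considered in~\cite{Sch}.

Let $\kk\subseteq\even$ be the complexified maximal compact subalgebra, and let $\hh\subseteq\kk$ be the complexification of a compactly embedded Cartan subalgebra $\hh_\RR$. The Weyl groups of $\even$ and $\kk$ are $W$ and $W_c$. Fix a positive system $\Delta^+$ with Weyl vector $\rho=\rho_{\bar0}-\rho_{\bar1}$. Its even part splits into compact and noncompact roots, $\Delta_{\bar0}^+=\Delta_c^+\sqcup\Delta_n^+$, and $\Delta_n^+$ is assumed to be $W_c$-stable. Put $N=|\Delta_n^+|$.

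Let $L=L(\Lambda)$ be a simple highest weight supermodule that is \emph{unitarizable}: it has a positive definite Hermitian form for which $\omega(X)$ is adjoint to $X$. Being finitely generated over $\UE(\even)$, it has finite length over $\even$, and unitarity gives a finite decomposition
\begin{equation}\label{eq:branch}
L|_{\even}\cong\bigoplus_\mu L_0(\mu)\otimes E_\mu
\end{equation}
into simple, locally $\kk$-finite highest weight modules with multiplicity superspaces $E_\mu\neq0$. One calls $L$ a \emph{relative holomorphic discrete series supermodule} if every $L_0(\mu)$ is square-integrable modulo the center. By~\cite{HC} and~\cite[Theorem~3.10]{Neeb}, this means that
\begin{equation}\label{eq:HC}
\langle\mu+\rho_{\bar0},\alpha^\vee\rangle<0\qquad(\alpha\in\Delta_n^+).
\end{equation}
With the normalization of~\cite[Theorem~3.17]{Neeb}, the formal dimension of $L_0(\mu)$ and the \emph{formal superdimension} of $L$ are
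\begin{equation}\label{eq:fsdim}
d(\mu)=\prod_{\alpha\in\Delta_{\bar0}^+}\left|\frac{(\mu+\rho_{\bar0},\alpha)}{(\rho_{\bar0},\alpha)}\right|,
\qquad
\fsdim L=\sum_\mu\sdim(E_\mu)\,d(\mu).
\end{equation}
From now on, $L=L(\Lambda)$ is a relative holomorphic discrete series supermodule.

\subsubsection*{(A) Atypicality and null sets}
The odd roots split as $S\sqcup(-S)$, with $S$ as in Table~\ref{table}. An \emph{iso-set} is a set of pairwise orthogonal isotropic roots in $S$. The defect $\defect(\gg)$ is the largest size of an iso-set, and the atypicality $\at(\Lambda)$ is the largest size of an iso-set orthogonal to $\Lambda+\rho$. We call an iso-set \emph{null} if it is orthogonal to some weight of $L$.

\begin{bigthm}\label{thmA}
Let $A$ be maximal under inclusion among the iso-sets orthogonal to $\Lambda+\rho$. Then the null sets that are maximal under inclusion are exactly the $W_c$-conjugates of $A$. In particular, they have $\at(\Lambda)$ elements.
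\end{bigthm}

This is the new ingredient. It replaces both Serganova's theorem and the case-by-case verification of Condition~K.

\subsubsection*{(B) The Kac--Wakimoto theorem}
Let $\Gamma$ be the Zuckerman functor, which takes $\even$-finite vectors (Section~\ref{sec:Z}). A weight is \emph{integral} if it pairs integrally with all even coroots.

\begin{bigthm}[Schmidt]\label{thmB}\leavevmode
\begin{enumerate}
\item[(a)] One has $\fsdim L\neq0$ if and only if $\at(\Lambda)=\defect(\gg)$.
\item[(b)] For integral $\Lambda$, the $\gg$-supermodule $R^N\Gamma(L)$ is finite-dimensional and simple. It has the infinitesimal character of $L$, and its superdimension is $\fsdim L$.
\end{enumerate}
\end{bigthm}

We keep several ideas from~\cite{Sch}: averaging the supercharacter over $W$, restricting it to the common kernel of an iso-set, and looking for a single contributing $W_c$-orbit. Our proof of~(b), which is no longer needed for~(a), is a condensed form of Schmidt's. No result of~\cite{Sch} is assumed.

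\subsubsection*{(C) A product formula}
Suppose that $|A|=\defect(\gg)$ in Theorem~\ref{thmA}. Let $N_A\subseteq W$ be the stabilizer of $A\cup(-A)$. Let $\Phi$ consist of the even roots that are orthogonal to $A$ and are not twice a root, and put $\Phi_c=\Phi\cap\Delta_c$. Let $s$ be the number of nonisotropic roots in $S$ orthogonal to $A$.

\begin{bigthm}\label{thmC}
If $\at(\Lambda)=\defect(\gg)$, then, for any positive system $\Phi^+$ of $\Phi$,
\[
|\fsdim L|=2^{-s}\,\frac{[N_A:N_A\cap W_c]}{[W(\Phi):W(\Phi_c)]}
\prod_{\alpha\in\Phi^+}\left|\frac{(\Lambda+\rho,\alpha)}{(\rho_{\Phi^+},\alpha)}\right|.
\]
\end{bigthm}

For nonintegral weights, the same index factor occurs in~\cite{Sch}, where it multiplies an invariant of the Duflo--Serganova cohomology. In finite dimensions, compare the superdimension formula~\cite[Theorem~3.3]{KW}.

\subsection{Leitfaden}
Section~\ref{sec:roots} lists the facts about roots that we need, and Section~\ref{sec:char} treats supercharacters. Theorem~\ref{thmA} is proved in Section~\ref{sec:null}, and Theorems~\ref{thmB} and~\ref{thmC} in Section~\ref{sec:main}. In these sections, $\gl(n|n)$ takes the place of $\sl(n|n)$ and $\psl(n|n)$, to which we return in Section~\ref{sec:nn}.

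\subsection{Conventions}
For a set $X$ of roots, $\rho_X$ is half the sum of its even elements minus half the sum of its odd elements, and $X^\perp$ is the set of roots orthogonal to $X$. The Weyl group of a root system $\Phi$ is $W(\Phi)$. The invariant form identifies $\xi\in\hh^*$ with $h_\xi\in\hh$, and $[\gg^\alpha,\gg^{-\alpha}]=\CC h_\alpha$. For even $\alpha$, we write $\langle\xi,\alpha^\vee\rangle=2(\xi,\alpha)/(\alpha,\alpha)$. Submodules are graded.

\section{Basic classical Lie superalgebras}\label{sec:roots}
\noindent
This section contains our only use of the classification. Let $V$ be the space of weights that are real on $i\hh_\RR$. It contains the roots, and the form is real and nondegenerate on it. Since $\omega$ fixes $i\hh_\RR$ pointwise, we have $\omega(\gg^\alpha)=\gg^{-\alpha}$, and the weights of $L$ lie in $V$.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
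\[
\begin{array}{c|c|c|c}
\gg&\gg_{\bar0,\RR}&S&\Delta_n^+\\ \hline
\sl(p+q|n)&\mathfrak s(\uu(p,q)\oplus\uu(n))&\epsilon_i-\delta_k,\ \delta_k-\epsilon_j\ \ (i\leq p<j)&\epsilon_i-\epsilon_j\ \ (i\leq p<j)\\
\osp(m|2n)&\so(m)\oplus\mathfrak{sp}(2n,\RR)&\delta_k\pm\epsilon_i,\ \text{and }\delta_k\text{ for odd }m&\delta_k+\delta_l\ \ (k\leq l)\\
\osp(2r|2n)&\so^*(2r)\oplus\mathfrak{usp}(2n)&\epsilon_i\pm\delta_k&\epsilon_i+\epsilon_j\ \ (i<j)\\
F(4)&\so(7)\oplus\sl(2,\RR)&\frac12(\delta\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3)&\delta\\
F(4)&\so(2,5)\oplus\su(2)&\frac12(\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\delta)&\epsilon_1,\ \epsilon_1\pm\epsilon_2,\ \epsilon_1\pm\epsilon_3\\
G(3)&\gg_{2,\mathrm{compact}}\oplus\sl(2,\RR)&\delta,\ \delta\pm\epsilon_i&2\delta\\
D(2,1;a)&\sl(2,\RR)\oplus\su(2)\oplus\su(2)&\epsilon_1\pm\epsilon_2\pm\epsilon_3&2\epsilon_1
\end{array}
\]
\caption{Real forms and roots. The parameter $a$ is real. The first row includes $\gl(n|n)$ and $\psl(n|n)$, with the center of $\gg_{\bar0,\RR}$ adjusted.}\label{table}
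\end{table}

The following facts are read off from the table and the standard lists of roots~\cite[Section~2.5]{Kac}.
\begin{enumerate}
\item[(R1)] There is $z\in V$ such that the \emph{degree} $(\alpha,z)$ equals $0$ on $\Delta_c$, $1$ on $S$, and $2$ on $\Delta_n^+$. In particular, $S$ is $W_c$-stable.
\item[(R2)] If $\Delta_n^+\neq\varnothing$, it belongs to one simple ideal of $\even$, and no odd root is orthogonal to all of it. If $\Delta_n^+=\varnothing$, then $S$ is a single $W_c$-orbit.
\item[(R3)] An odd root $\gamma$ is nonisotropic exactly when $2\gamma$ is a root, and no other root is a proper positive multiple of a root. Iso-sets are linearly independent. If a root $\alpha$ is orthogonal to an isotropic root $\beta$, then $\alpha\pm\beta$ are not roots.
\end{enumerate}

The sign of the form does not affect the theorems. We choose it so that $(\alpha,\alpha)>0$ for $\alpha\in\Delta_n^+$. There are no roots of degree greater than $2$, so $\sl(2)$-theory gives
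\begin{equation}\label{eq:acute}
(\alpha,\gamma)\geq0\qquad(\alpha\in\Delta_n^+,\ \gamma\in S\cup\Delta_n^+).
\end{equation}
Consequently,
\begin{equation}\label{eq:cone}
(\tau,\tau)>0\quad\text{for every nontrivial nonnegative combination $\tau$ of $\Delta_n^+$.}
\end{equation}

\section{Supercharacters and unitarity}\label{sec:char}
\noindent
We express $\fsdim L$ through the supercharacter $\sch L=\sum_\nu\sdim(L^\nu)e^\nu$, and then restrict this function to the kernel of an iso-set. Put
\[
\Omega=\{H\in\hh:\operatorname{Re}\alpha(H)>0\text{ for all }\alpha\in\Delta_n^+\}.
\]

\subsection{Subalgebras without isotropic roots}
Let $\mm=\hh\oplus\bigoplus_{\alpha\in R}\gg^\alpha$ be a subalgebra, where $R=-R$ contains no isotropic root. Let $R^+$ be a positive system of $R$ containing all its roots of positive degree. Put
\[
\Psi=R\cap S,\qquad\Phi=\{\alpha\in R\cap\Delta_{\bar0}:\alpha/2\notin R\},\qquad\Phi_c=\Phi\cap\Delta_c.
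\]
Then $\Phi$ is a reduced root system and $R^+=\Phi^+\sqcup\Psi\sqcup2\Psi$. The next lemma combines the classical Casimir argument with the proof of Weyl's dimension formula.

\begin{lemma}\label{lem:verma}
Let $M$ be a highest weight $\mm$-supermodule, locally finite over $\mm\cap\kk$, with an even highest weight vector of weight $\nu\in V$. Suppose that $\xi=\nu+\rho_{R^+}$ satisfies $(\xi,\alpha)<0$ for all $\alpha\in R\cap\Delta_n^+$.
\begin{enumerate}
\item[(a)] One has $M\cong\UE(\mm)\otimes_{\UE(\mm_{\geq0})}F_\nu$, where $F_\nu$ is the simple $(\mm\cap\kk)$-module of highest weight $\nu$ and $\mm_{\geq0}$ is the part of nonnegative degree.
\item[(b)] The series $\ch M$ and $\sch M$ converge absolutely on $\Omega$, and $\sch M$ extends meromorphically to $\hh$. The function $\sum_{w\in W(\Phi)}w(\sch M)$ is holomorphic at $0$, with value
\[
2^{-|\Psi|}\,|W(\Phi_c)|\prod_{\alpha\in\Phi^+}\frac{(\xi,\alpha)}{(\rho_{\Phi^+},\alpha)}\neq0.
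\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The induced module surjects onto $M$. A nonzero kernel would contain a singular vector outside $F_\nu$. This is an $(\mm\cap\kk)$-highest vector in $\UE(\mm_{<0})\otimes F_\nu$, so its weight is $\nu-\tau$, with $-\tau$ a nonzero weight of $\UE(\mm_{<0})$. Thus $\tau$ is a nonnegative combination of $R\cap\Delta_n^+$, and $(\tau,\tau)>0>(\xi,\tau)$ by~\eqref{eq:cone}. But the Casimir element of $\mm$ forces $(\xi-\tau,\xi-\tau)=(\xi,\xi)$, a contradiction.

(b) Put $D=\prod_{\alpha\in\Phi^+}(e^{\alpha/2}-e^{-\alpha/2})$ and $C=\prod_{\gamma\in\Psi}(e^{\gamma/2}+e^{-\gamma/2})$. The weight $\rho_{R^+}-\rho_{\Phi_c^+}$ is $W(\Phi_c)$-invariant. Hence (a) and Weyl's character formula give convergence and
\[
\sch M=\ch F_\nu\,\frac{\prod_{\gamma\in\Psi}(1-e^{-\gamma})}{\prod_{\alpha\in R\cap\Delta_n^+}(1-e^{-\alpha})}
=\frac1C\sum_{u\in W(\Phi_c)}u\Bigl(\frac{e^\xi}{D}\Bigr).
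\]
The function $C$ is $W(\Phi)$-invariant, and $C(0)=2^{|\Psi|}$. It remains to consider $D^{-1}\sum_{w\in W(\Phi)}\operatorname{sgn}(w)e^{w\xi}$. This is holomorphic at $0$, since the sum vanishes on each root hyperplane. By the denominator identity, its value at $th_{\rho_{\Phi^+}}$ is $D(th_\xi)/D(th_{\rho_{\Phi^+}})$, which tends to the stated product as $t\to0$. The noncompact factors are nonzero by hypothesis. For $\alpha\in\Phi_c^+$, we have $\langle\xi,\alpha^\vee\rangle=\langle\nu+\rho_{\Phi_c^+},\alpha^\vee\rangle>0$.
\end{proof}

Apply the lemma to $\mm=\even$ and each $L_0(\mu)$ in~\eqref{eq:branch}. It shows that $\sch L$ is a $W_c$-invariant meromorphic function, and that Schmidt's \emph{$L$-packet supercharacter} $\Theta$ is holomorphic at $0$:
\begin{equation}\label{eq:theta}
\Theta(H)\coloneqq\frac1{|W_c|}\sum_{w\in W}\sch L(wH),\qquad\Theta(0)=(-1)^N\fsdim L.
\end{equation}

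\subsection{Restriction to the kernel of an iso-set}
For isotropic $\beta\in S$, choose $0\neq e_\beta\in\gg^\beta$. Then $[e_\beta,\omega(e_\beta)]=c_\beta h_\beta$ with $c_\beta\in\RR^\times$, and
\begin{equation}\label{eq:unit}
c_\beta(\nu,\beta)\|v\|^2=\|e_\beta v\|^2+\|\omega(e_\beta)v\|^2\qquad(v\in L^\nu).
\end{equation}
So $(\nu,\beta)$ does not change sign as $\nu$ runs over the weights of $L$. If $\Delta_n^+\neq\varnothing$, then (R2) and~\eqref{eq:acute} give $\alpha\in\Delta_n^+$ with $(\alpha,\beta)>0$. All $\Lambda-k\alpha$, $k\in\ZZ_{\geq0}$, are weights by Lemma~\ref{lem:verma}(a). Therefore
\begin{equation}\label{eq:sign}
(\nu,\beta)\leq0\quad\text{for all weights $\nu$ of $L$ and all isotropic $\beta\in S$.}
\end{equation}
If $\Delta_n^+=\varnothing$, then $S$ is one $W_c$-orbit, and we choose the sign of the form so that~\eqref{eq:sign} holds.

For an iso-set $B$, put
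\[
\hh_B=\bigcap_{\beta\in B}\ker\beta,\qquad L_B=\bigoplus_{\nu\perp B}L^\nu.
\]
Thus $B$ is null exactly when $L_B\neq0$. By~\eqref{eq:unit}, the spaces $\gg^{\pm\beta}$ with $\beta\in B$ annihilate $L_B$. No even root lies in the isotropic space $\RR B$, so all the meromorphic functions above can be restricted to $\hh_B$. The following lemma is the cancellation behind the Witten index~\cite{Wit}, in the form used in~\cite{Sch}.

\begin{lemma}\label{lem:index}
The set $\Omega\cap\hh_B$ is nonempty, and $\sch L=\sch L_B$ on it.
\end{lemma}

\begin{proof}
By~\eqref{eq:cone}, the convex hull of $\Delta_n^+$ misses $\RR B$. A separating functional gives a point of $\Omega\cap\hh_B$.

The odd element $x=\sum_{\beta\in B}(e_\beta+\omega(e_\beta))$ commutes with $\hh_B$, and $x^2=\sum_{\beta\in B}c_\beta h_\beta$ by (R3). By~\eqref{eq:unit}, the semisimple operator $x^2$ has kernel $L_B$. So $x$ is an odd automorphism of the sum $L'$ of the other weight spaces. For $H\in\Omega\cap\hh_B$, the eigenspaces of $H$ are finite-dimensional because $\ch L(H)$ converges absolutely. Those in $L'$ are preserved by $x$, and hence have superdimension zero.
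\end{proof}

\section{Atypicality and null sets}\label{sec:null}
\noindent
We prove Theorem~\ref{thmA} by comparing the highest weights of $L$ for different positive systems. The tool is the method of odd reflections~\cite{PS}.

\subsection{Wall crossing}
Positive systems correspond to the chambers cut out of $V$ by the root hyperplanes. Call a positive system \emph{admissible} if it contains $\Delta_n^+$. A generic line segment from the chamber of $P$ to that of $P'$ crosses one wall at a time. Each system along the way contains $P\cap P'$, and each root that becomes positive lies in $P'\setminus P$. If $P$ and $P'$ are admissible, so are the intermediate systems, and by (R3) only compact and isotropic roots change sign.

\begin{lemma}\label{lem:wall}
For each admissible $P$, the supermodule $L$ has a $P$-highest weight $\Lambda_P$. The weights $\lambda_P=\Lambda_P+\rho_P$ have the following properties, where in \textup{(a)} and \textup{(b)} the systems $Q$ and $Q'=(Q\setminus\{-\alpha\})\cup\{\alpha\}$ are adjacent and admissible.
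\begin{enumerate}
\item[(a)] If $\alpha$ is compact, then $\lambda_{Q'}=s_\alpha\lambda_Q=\lambda_Q+k\alpha$ with $k>0$.
\item[(b)] If $\alpha$ is isotropic, then either $\lambda_{Q'}=\lambda_Q$, or $(\Lambda_Q,\alpha)=(\lambda_Q,\alpha)=0$ and $\lambda_{Q'}=\lambda_Q-\alpha$.
\item[(c)] One has $(\lambda_P,\alpha)<0$ for all $\alpha\in\Delta_n^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Lambda_Q$ exists. Since $L$ is locally $\kk$-finite, $\Lambda_{wQ}$ exists and equals $w\Lambda_Q$ for $w\in W_c$. In (a) we have $Q'=s_\alpha Q$ and $\rho_{Q'}=\rho_Q+\alpha$, so $k=1-\langle\Lambda_Q,\alpha^\vee\rangle\geq1$. In (b) the root $-\alpha$ is simple in $Q$, so $(\rho_Q,\alpha)=0$, and $\rho_{Q'}=\rho_Q-\alpha$. The odd reflection rule~\cite[Lemma~1.40]{CW} says that $\Lambda_{Q'}$ exists, and equals $\Lambda_Q$ if $(\Lambda_Q,\alpha)=0$ and $\Lambda_Q+\alpha$ otherwise. This proves (a) and (b). Starting from $\Delta^+$, it also proves existence.

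For (c), conjugate by $W_c$ so that $P$ has even part $\Delta_{\bar0}^+$. Then $\Lambda_P$ is one of the weights $\mu$ in~\eqref{eq:branch}. By~\eqref{eq:HC}, it suffices to show that $\sum_{\gamma\in P\cap\Delta_{\bar1}}(\gamma,\alpha)\geq0$. If $\gamma\in P$ is odd and $(\gamma,\alpha)<0$, then $s_\alpha\gamma\in\gamma+\ZZ_{>0}\alpha$ also lies in $P$, and the two terms cancel.
\end{proof}

\subsection{Conjugacy of atypical sets}
For admissible $P$, call an iso-set \emph{$P$-maximal} if it is maximal under inclusion among those orthogonal to $\lambda_P$.

\begin{proposition}\label{prop:conj}
If $B$ is $P$-maximal and $B'$ is $P'$-maximal, there is $w\in W_c$ with $wB'=B$ and $w\lambda_{P'}\in\lambda_P+\RR B$.
\end{proposition}

\begin{proof}
First let $P=P'$. Move $B'$ by the stabilizer of $\lambda_P$ in $W_c$ so that $|B\cap B'|$ is as large as possible. Suppose that $\beta\in B\setminus B'$. By maximality of $B'$, some $\gamma\in B'$ has $(\beta,\gamma)\neq0$. Then $[\gg^\beta,\gg^{-\beta}]$ acts nontrivially on $\gg^\gamma$, so one of $\gamma\pm\beta$ is a root. The sum would lie in $\Delta_n^+$ and be orthogonal to $\lambda_P$, contrary to Lemma~\ref{lem:wall}(c). Hence $\gamma-\beta$ is a compact root. Its reflection fixes $\lambda_P$ and every element of $B\cap B'$, and sends $\gamma$ to $\beta$. This enlarges $B\cap B'$, a contradiction. So $B\subseteq B'$, and $B=B'$.

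The assertion is transitive. It therefore remains to prove it for adjacent systems $Q,Q'$ and one choice of $B,B'$. In case (a) of Lemma~\ref{lem:wall}, take $B'=s_\alpha B$. If $\lambda_{Q'}=\lambda_Q$, take $B'=B$. In the remaining case, choose a $Q$-maximal $B$ containing $\alpha$ or $-\alpha$. Every root of $B^\perp$ pairs equally with $\lambda_Q$ and $\lambda_{Q'}=\lambda_Q-\alpha$, so $B$ is also $Q'$-maximal.
\end{proof}

\subsection{Maximal null sets}
Let $B$ be an iso-set. A vector $\sigma=\sum_{\beta\in B}t_\beta\beta$ with all $t_\beta>0$ is \emph{generic for $B$} if every root orthogonal to $\sigma$ lies in $B^\perp$. For $B=\varnothing$, this means $\sigma=0$. An admissible system $P$ is \emph{$\sigma$-adapted} if $(\alpha,\sigma)\geq0$ for all $\alpha\in P$. By~\eqref{eq:acute}, an example is given by the chamber of
\begin{equation}\label{eq:adapted}
\sigma+\varepsilon z+\varepsilon^2\eta,\qquad\eta\in V\text{ regular},\quad\varepsilon>0\text{ small}.
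\end{equation}

\begin{lemma}\label{lem:adapted}
Let $\sigma$ be generic for $B$, and let $P$ be $\sigma$-adapted.
\begin{enumerate}
\item[(a)] The weight $\rho_P-\rho_{P\cap B^\perp}$ is orthogonal to $B^\perp$. In particular, $\rho_P\perp B$.
\item[(b)] If $B$ is null, then $\Lambda_P\perp B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Twice this weight is the supertrace of $\hh$ on $\bigoplus_{(\gamma,\sigma)>0}\gg^\gamma$. For $\alpha\in B^\perp$, this space is stable under $\gg^{\pm\alpha}$, so the supercommutator $h_\alpha$ has supertrace zero. The second claim follows because $B\subseteq B^\perp$.

(b) Take a weight $\nu\perp B$. Since $\Lambda_P-\nu$ is a sum of roots of $P$, we have $(\Lambda_P,\sigma)\geq0$. Now apply~\eqref{eq:sign}.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:null}
Let $B$ be a maximal null set, let $\sigma$ be generic for $B$, and let $P$ be $\sigma$-adapted. Then $B$ is $P$-maximal.
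\end{proposition}

\begin{proof}
Lemma~\ref{lem:adapted} gives $\lambda_P\perp B$. Let $B\sqcup\{\gamma\}$ be a larger iso-set. We show that $(\lambda_P,\gamma)<0$.

For small $t>0$, the vector $\sigma'=\sigma+t\gamma$ is generic for $B\cup\{\gamma\}$, and a $\sigma'$-adapted system $P'$ is also $\sigma$-adapted. Lemma~\ref{lem:adapted} gives $\rho_{P'}\perp\gamma$ and $\Lambda_{P'}\perp B$. Since $B\cup\{\gamma\}$ is not null, \eqref{eq:sign} yields
\[
(\lambda_{P'},\gamma)=(\Lambda_{P'},\gamma)<0.
\]

Walk from $P$ to $P'$ along a generic segment. Every system $Q$ on the way is $\sigma$-adapted, so $\Lambda_Q\perp B$. A root $\alpha$ that becomes positive satisfies $\alpha\in P'$ and $-\alpha\in P$. Hence $(\alpha,\sigma)=0$ and $(\alpha,\sigma')\geq0$, that is,
\[
\alpha\perp B,\qquad(\alpha,\gamma)\geq0.
\]
If $\alpha$ is compact, Lemma~\ref{lem:wall}(a) shows that $(\lambda_Q,\gamma)$ does not decrease at this step. If $\alpha$ is isotropic and $\lambda_Q$ changes, then it changes by $-\alpha$, and $\Lambda_Q\perp B\cup\{\alpha\}$. Maximality of $B$ forces $\alpha\in B\cup(-B)$, so $(\lambda_Q,\gamma)$ stays the same. Therefore $(\lambda_P,\gamma)\leq(\lambda_{P'},\gamma)<0$.
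\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The empty set is null, so maximal null sets exist, and $W_c$ permutes them. The set $A$ is $\Delta^+$-maximal. By Propositions~\ref{prop:null} and~\ref{prop:conj}, every maximal null set is conjugate to $A$. Choosing $A$ of size $\at(\Lambda)$ gives the last claim.
\end{proof}

\section{Formal superdimension}\label{sec:main}
\noindent
We now evaluate $\Theta(0)$, and then turn to the additional statement for integral weights.

\subsection{The Kac--Wakimoto theorem and the product formula}

\begin{proof}[Proof of Theorems~\ref{thmB}\textup{(a)} and~\ref{thmC}]
Let $A$ be an iso-set of size $\defect(\gg)$, chosen orthogonal to $\Lambda+\rho$ if possible. For $w\in W$, let $A_w$ be the iso-set obtained from $wA$ by changing signs, so that $w\hh_A=\hh_{A_w}$. By Lemma~\ref{lem:index}, the term $\sch L(wH)$ of~\eqref{eq:theta} vanishes on $\hh_A$ unless $A_w$ is null.

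If $\at(\Lambda)<\defect(\gg)$, no $A_w$ is null, by Theorem~\ref{thmA}. Hence $\Theta(0)=0$ and $\fsdim L=0$.

Now let $\at(\Lambda)=\defect(\gg)$. By Theorem~\ref{thmA}, the set $A_w$ is null exactly when $w\in W_cN_A$. Lemma~\ref{lem:index} and the $W_c$-invariance of $\sch L$ give
\begin{equation}\label{eq:coset}
\Theta(H)=\frac1{|N_A\cap W_c|}\sum_{w\in N_A}\sch L_A(wH)\qquad(H\in\hh_A),
\end{equation}
as meromorphic functions.

Put $R=A^\perp\setminus(A\cup(-A))$. It contains no isotropic root, since $|A|=\defect(\gg)$, and by (R3) it defines a subalgebra $\mm$. Take $\sigma$ generic for $A$, define $P$ by~\eqref{eq:adapted}, and put $R^+=R\cap P$. By Lemma~\ref{lem:adapted}(b), a $P$-highest weight vector $v$ lies in $L_A$. Negative root vectors outside $A^\perp$ strictly lower the pairing with $\sigma$, and those of $A\cup(-A)$ annihilate $L_A$. So the PBW theorem gives $L_A=\UE(\mm)v$.

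By Lemma~\ref{lem:adapted}(a), the weights $\Lambda_P+\rho_{R^+}$ and $\lambda_P$ have the same pairings with $R$. Lemma~\ref{lem:wall}(c) thus allows us to apply Lemma~\ref{lem:verma} to $L_A$, up to parity. Grouping~\eqref{eq:coset} into cosets of $W(\Phi)\subseteq N_A$, we obtain
\[
\Theta(0)=\pm\frac{[N_A:W(\Phi)]}{|N_A\cap W_c|}\,2^{-s}\,|W(\Phi_c)|\prod_{\alpha\in\Phi^+}\frac{(\lambda_P,\alpha)}{(\rho_{\Phi^+},\alpha)}\neq0.
\]
This proves Theorem~\ref{thmB}(a).

By Proposition~\ref{prop:conj}, some $w\in W_c$ stabilizes $A$ and carries $\lambda_P$ into $\Lambda+\rho+\RR A$. It permutes $\Phi$, so replacing $\lambda_P$ by $\Lambda+\rho$ changes the product at most by a sign. This proves Theorem~\ref{thmC}.
\end{proof}

\begin{example}
For $\su(1,1|3)$ and maximally atypical $\Lambda$, we have $\Phi=\varnothing$, $s=0$ and $[N_A:N_A\cap W_c]=2$, so $|\fsdim L|=2$. For $\osp(1|4)$ and $\Lambda=(-\frac52,-\frac52)$, we have $A=\varnothing$, $\Phi^+=\{\delta_1\pm\delta_2\}$, $s=2$ and $\Lambda+\rho=(-1,-2)$. This gives $|\fsdim L|=\frac14\cdot\frac42\cdot3=\frac32$. Both values agree with the examples computed from branching rules in~\cite{Sch}.
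\end{example}

\subsection{Zuckerman functors}\label{sec:Z}
Consider the $\gg$-supermodules that are locally finite and semisimple over $\kk$. The functor $\Gamma$ sends such a supermodule to its submodule of $\even$-finite vectors. Let $\Gamma_0$ be the same functor for $\even$-supermodules, and put $T=R^N\Gamma_0$.

Restriction to $\even$ and tensoring with $\odd$ are exact and have exact left adjoints, so they preserve injective resolutions. They also commute with taking $\even$-finite vectors; compare~\cite[Lemmas~4.10 and~4.12]{Cou}. Hence $R^N\Gamma(L)=T(L)$ over $\even$, and $T(\odd\otimes M)=\odd\otimes T(M)$ naturally in $M$. Moreover, $T$ carries the action map $\odd\otimes L\to L$ to that of $T(L)$, because the action maps of an injective resolution lift it.

\begin{proof}[Proof of Theorem~\ref{thmB}\textup{(b)}]
Each $\mu$ in~\eqref{eq:branch} is integral. All the weights $\mu+\rho_{\bar0}$ lie in one open Weyl chamber $\mathcal C$ of $\even$, on which the coroots of $\Delta_c^+$ are positive and those of $\Delta_n^+$ are negative. So $\mu+\rho_{\bar0}=w_1(\mu^\sharp+\rho_{\bar0})$, where $\mu^\sharp$ is dominant integral and $w_1\in W$ is a fixed element of length $N$.

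We recall why $T(L_0(\mu))\cong L_0(\mu^\sharp)$, which is the algebraic Borel--Weil--Bott theorem. Let $\pp^\pm$ be the part of $\gg$ of degree $\pm2$. The simple module $L_0(\mu)$ embeds in the $\kk$-finite module coinduced from the $(\kk\oplus\pp^-)$-module $F_\mu$. By Lemma~\ref{lem:verma}(a) the characters agree, so the two are equal. For a finite-dimensional simple module $E=L_0(\xi)$, Shapiro's lemma gives
\[
\Hom_\even\bigl(E,T(L_0(\mu))\bigr)=\Ext^N_{(\even,\kk)}(E,L_0(\mu))=\Hom_\kk\bigl(H_N(\pp^-,E),F_\mu\bigr).
\]
By Kostant's theorem~\cite{Kos}, $H_N(\pp^-,E)$ is the direct sum of the modules $F_{w(\xi+\rho_{\bar0})-\rho_{\bar0}}$, over those $w$ of length $N$ for which this weight is $\Delta_c^+$-dominant. So the displayed space is one-dimensional for $\xi=\mu^\sharp$, and zero otherwise. Thus
\[
T(L)\cong\bigoplus_\mu L_0(\mu^\sharp)\otimes E_\mu
\]
is nonzero and finite-dimensional. Weyl's formula gives $\dim L_0(\mu^\sharp)=d(\mu)$, whence $\sdim T(L)=\fsdim L$. A central element of $\UE(\gg)$ acts on an injective resolution by a lift of its scalar on $L$, so it acts on $T(L)$ by that scalar.

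It remains to prove simplicity. The $\mu^\sharp$ are distinct, so any $\gg$-submodule of $T(L)$ equals $T(M)$ for a $\even$-summand $M$ of $L$. The map $f\colon\odd\otimes M\to L/M$ induced by the action satisfies $T(f)=0$. We claim that $f=0$. Then $M$ is a $\gg$-submodule, hence is $0$ or $L$, as required.

If $f\neq0$, composing with a projection gives a surjection $f'\colon\odd\otimes M\to L_0(\nu)$ with $T(f')=0$, where $\nu$ occurs in~\eqref{eq:branch} and parity is suppressed. By Lemma~\ref{lem:verma}(a) and the tensor identity, $\odd\otimes M$ has a finite filtration by modules induced from $\kk\oplus\pp^+$. Their highest weights $\mu+\gamma$ are $\Delta_c^+$-dominant, with $\gamma$ a weight of $\odd$.

Since $\odd$ has degrees $\pm1$, its root strings in a direction $\alpha\in\Delta_n^+$ have at most two terms, so $|\langle\gamma,\alpha^\vee\rangle|\leq1$. By integrality and~\eqref{eq:HC}, $\mu+\gamma+\rho_{\bar0}$ lies in the closure of $\mathcal C$. It is therefore $W$-conjugate to $\nu+\rho_{\bar0}$ only if $\mu+\gamma=\nu$. Hence the summand of $\odd\otimes M$ with the generalized infinitesimal character of $L_0(\nu)$ is filtered by copies of $L_0(\nu)$. It is their direct sum, as simple objects of category $\mathcal O$ have no self-extensions~\cite[Proposition~3.1(d)]{Hum}. So $f'$ splits, and $T(f')$ maps onto $L_0(\nu^\sharp)\neq0$, a contradiction.
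\end{proof}

\section{The cases \texorpdfstring{$\sl(n|n)$ and $\psl(n|n)$}{sl(n|n) and psl(n|n)}}\label{sec:nn}
\noindent
As in~\cite{Sch}, we pass to $\gl(n|n)$. Let $L$ be a relative holomorphic discrete series supermodule over $\sl(n|n)$, possibly pulled back from $\psl(n|n)$, with highest weight vector $v$.

Grade $\UE=\UE(\sl(n|n))$ by the root lattice of $\gl(n|n)$, and let $\nn^\pm$ be the sums of the positive and negative root spaces. An element $u$ of nonzero degree lies in $\nn^-\UE+\UE\nn^+$, so $uv$ is orthogonal to $v$. Hence the spaces $\UE_\eta v$ are mutually orthogonal, and $L$ is their direct sum. Choose a real extension $\widetilde\Lambda$ of $\Lambda$ to all diagonal matrices, and let these act on $\UE_\eta v$ by $\widetilde\Lambda+\eta$. This makes $L$ a simple unitarizable highest weight $\gl(n|n)$-supermodule.

Only the center of the even part has grown, so \eqref{eq:HC} and~\eqref{eq:fsdim} are unaffected. By definition $\at(\Lambda)=\at(\widetilde\Lambda)$. This does not depend on the extension, because the supertrace is orthogonal to every root. Theorems~\ref{thmA}, \ref{thmB}(a) and~\ref{thmC} therefore follow from the case of $\gl(n|n)$. If $\at(\Lambda)=n$, then $\widetilde\Lambda+\rho$ is orthogonal to roots $\epsilon_i-\delta_{\pi(i)}$, $1\leq i\leq n$, whose sum is the supertrace. So $\Lambda$ vanishes on the identity matrix, and $L$ factors through $\psl(n|n)$.

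Finally, the proof of Theorem~\ref{thmB}(b) applies directly to $\sl(n|n)$ and $\psl(n|n)$. It uses the reductivity of $\even$, the grading by degree, and Lemma~\ref{lem:verma}(a) for $\even$, which depends only on $[\even,\even]$. It needs neither a nondegenerate form on $\gg$ nor one-dimensional odd root spaces.

\end{document}
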